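\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}{\bar}
\newcommand{\rev}[1]{#1^{\mathrm{op}}}
\DeclareMathOperator{\diam}{diam}

\title[Accessible reduced words]{Accessible reduced words\\ in simply-laced types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reduced word for the longest element of a finite Coxeter group is called
accessible if every other reduced word can be transformed into it by braid moves
without crossing any codimension two flat twice. Reiner and Roichman found such
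words in types $A$ and $B$ and used them to compute the diameter of the graph of
reduced words. We show that an irreducible simply-laced Weyl group has an
accessible word if and only if it is of type $A_n$ or $D_4$. In particular, none
exists in type $D_n$ for $n \geqslant 5$, or in types $E_6$, $E_7$ and $E_8$. We
do not determine the diameter in these types.
\end{abstract}

\maketitle

\section{Introduction}

Any two reduced words for an element of a Coxeter group are related by a sequence
of braid moves, among which we count commutations \cite{tits}. The reduced words
for the longest element $w_0$ of a finite Coxeter group therefore form a connected
graph. In type~$A$ this graph underlies the second higher Bruhat order
\cite{ms,ziegler}. In all simply-laced types its vertices may also be seen as the
maximal chains of support $\tau$-tilting modules over a preprojective algebra
\cite{mizuno}.

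There is a simple lower bound for distances in this graph. A reduced word for
$w_0$ is a gallery in the reflection arrangement, and a braid move pushes the
gallery across one flat of codimension two. The distance between two words is thus
at least the number of flats which separate them. The bound is not always
attained, even in type~$A$ \cite{fw,ad,rr}.

Autord and Dehornoy showed that the diameter of the graph for $A_n$ is of order
$n^4$ \cite{ad}. Reiner and Roichman then proved that in types $A$ and $B$ it is
exactly the number $|L_2|$ of flats of codimension two, and asked whether this
holds in general \cite{rr}. They observed that it suffices to find one
\emph{accessible} word, meaning a word whose distance to every other word attains
the lower bound, and they obtained such words from supersolvability.

Types $D$ and $E$ are not supersolvable. This does not in itself rule out
accessible words, and finding one would answer the question of Reiner and Roichman
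for the group concerned. In this paper, we decide whether they exist for every
simply-laced type.

\begin{theorem}[{Proposition~\ref{prop:d4}, Proposition~\ref{prop:d5},
Corollary~\ref{cor:main}}]
The longest element of a simply-laced Weyl group has an accessible reduced word if
and only if every irreducible component is of type $A_n$ or $D_4$.
\end{theorem}

Equivalently, fix a reduced word for $w_0$ and use it to orient every braid move.
In types $D_n$ with $n \geqslant 5$, $E_6$, $E_7$ and $E_8$, the resulting
rewriting procedure is never confluent, whichever word was fixed
(Corollary~\ref{cor:sink}). The theorem fits in with earlier work as follows.
\[
\begin{array}{c|c|c}
\text{type} & \text{accessible word} & \text{diameter} \\ \hline
A_n & \text{yes \cite{rr}} & |L_2| \text{ \cite{rr}} \\
D_4 & \text{yes (Proposition~\ref{prop:d4})} & |L_2| = 34 \\
D_n,\ n \geqslant 5 & \text{no (Corollary~\ref{cor:main})} & \text{not determined here} \\
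E_6,\ E_7,\ E_8 & \text{no (Corollary~\ref{cor:main})} & \text{not determined here}
\end{array}
\]
The new results are the last two rows. Computer calculations in small rank are
reported in \cite{rr}. As we recall them, they find accessible words in types
$D_4$ and $H_3$ and none in type $F_4$. We make no use of these calculations, but
for $D_4$ we claim only a proof by hand.

We stress that the theorem falls short of answering the question about the
diameter. Having an accessible word is a sufficient condition for the diameter to
be $|L_2|$, and we do not show that it is necessary. What we prove is that this
criterion fails in every simply-laced type in which the question remains open.

Section~\ref{sect:back} recalls convex orders, accessibility and the chambers of
type~$D$. In Section~\ref{sect:res} we first derive conditions which an accessible
order must satisfy on subsystems of types $A_3$ and $D_4$. We then exhibit an
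accessible order for $D_4$, and show that there is none for $D_5$. The
classification follows by restriction.

\section{Background}\label{sect:back}

\subsection{Reduced words}

Let $\Phi$ be a simply-laced root system, normalised so that
$(\alpha, \alpha) = 2$ for all roots $\alpha$. We write $\Phi^+$ for the positive
roots and $C$ for the fundamental chamber. A \emph{parabolic subsystem} is the
intersection $\Psi$ of $\Phi$ with a linear subspace. We always give it the
positive system $\Psi^+ = \Psi \cap \Phi^+$.

\subsubsection{Convex orders}

Reduced words for $w_0$ correspond to galleries from $C$ to $-C$ which cross each
reflecting hyperplane once. Listing the positive roots in the order in which their
hyperplanes are crossed gives a total order on $\Phi^+$. The orders which arise
are precisely the \emph{convex orders}, that is, those in which $\alpha + \beta$
lies between $\alpha$ and $\beta$ whenever all three are positive roots
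\cite{dyer,papi}. We identify reduced words with convex orders.

For every initial segment of a convex order there is a point $x$ such that
$(\alpha, x) < 0$ for the roots $\alpha$ in the segment and $(\alpha, x) > 0$ for
the other positive roots. This has the following consequences.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:sum} A root which is a sum of two or more positive roots neither
precedes all of them nor follows all of them.
\item\label{c:seg} A non-empty sum of roots from an initial segment is never equal
to a sum of positive roots from outside that segment.
\end{enumerate}

\subsubsection{Packets and flips}

A \emph{packet} is the set of positive roots of a parabolic subsystem of rank two.
It is either a pair of orthogonal roots or a triple
$\{\alpha, \alpha + \beta, \beta\}$. Packets correspond to flats of codimension
two, and we write $L_2$ for the set of them. Any two positive roots lie in a
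unique packet.

A convex order arranges each packet in one of two opposite ways. If the roots of a
packet occupy consecutive positions, then we call the packet \emph{consecutive}.
Reversing a consecutive packet gives another convex order, and we call this a
\emph{flip}. Flips correspond to braid moves. We write $G(\Phi)$ for the graph of
convex orders and flips, and $d$ for the distance in this graph.

\subsubsection{Accessibility}\label{sect:back:acc}

For convex orders $r$ and $r'$, let $L_2(r, r')$ be the set of packets on which
they disagree. A flip changes the order of exactly one packet, so
$d(r, r') \geqslant |L_2(r, r')|$. Equality holds if and only if some path from
$r$ to $r'$ flips no packet twice. Such a path flips only the packets in
$L_2(r, r')$. Following \cite{rr}, where the term is `$L_2$-accessible', we call
$r_0$ \emph{accessible} if
\[ d(r, r_0) = |L_2(r, r_0)| \quad \text{for all } r. \]

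Accessibility is preserved by diagram automorphisms and by passing to the reverse
order $\rev{r_0}$. If $r_0$ is accessible, then
$d(r, r_0) + d(r, \rev{r_0}) = |L_2|$ for all $r$, and the triangle inequality
gives $\diam G(\Phi) = |L_2|$. This is the criterion of Reiner and Roichman. We
shall use their theorem that the word
\[ (s_1)(s_2 s_1) \cdots (s_n s_{n-1} \cdots s_1) \]
is accessible in type $A_n$ \cite{rr}.

\subsection{Type $D$}\label{sect:back:d}

\begin{convention}
A \emph{signed index} is one of $1, \dots, n, \ol{1}, \dots, \ol{n}$. We put
$e_{\ol{a}} = -e_a$ and $x_{\ol{a}} = -x_a$, and abbreviate $e_a - e_b$ to $ab$.
The positive roots of $D_n$ are then
\[ kj = e_k - e_j \quad \text{and} \quad k\ol{j} = e_k + e_j \qquad (1 \leqslant j < k \leqslant n), \]
and the simple roots are $21, 2\ol{1}, 32, 43, \dots$.
\end{convention}

Let $a_1, \dots, a_{n-1}$ be signed indices whose underlying indices are distinct,
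and let $b$ be the index which is omitted. We write $[a_1, \dots, a_{n-1}]$ for
the chamber
\[ x_{a_1} > x_{a_2} > \dots > x_{a_{n-1}} > |x_b|. \]
Thus $C = [n, \dots, 3, 2]$ and $-C = [\ol{n}, \dots, \ol{3}, \ol{2}]$. One passes
to an adjacent chamber either by exchanging two neighbouring entries $a_i$ and
$a_{i+1}$, which crosses the hyperplane $x_{a_i} = x_{a_{i+1}}$, or by replacing
the last entry by $b' \in \{b, \ol{b}\}$, which crosses the hyperplane
$x_{a_{n-1}} = x_{b'}$.

\begin{example}\label{ex:d4}
In type $D_4$ we have the gallery
\[
[4,3,2] \xrightarrow{\ 43,\ 42,\ 41,\ 4\ol{1},\ 4\ol{2},\ 4\ol{3}\ } [\ol{4},3,2]
\xrightarrow{\ 21,\ 31,\ 32,\ 3\ol{2},\ 3\ol{1},\ 2\ol{1}\ } [\ol{4},\ol{3},\ol{2}],
\]
where the roots above each arrow are crossed from left to right. Every positive
root occurs once, so the list is a convex order.
\end{example}

\section{Results}\label{sect:res}

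\subsection{Conditions on accessible orders}

We begin with two general facts. Given a fixed convex order $r_0$, a packet is
\emph{descending} in a convex order $r$ if it is consecutive in $r$ and belongs to
$L_2(r, r_0)$.

\begin{lemma}\label{lem:trap}
The order $r_0$ is accessible if and only if every convex order $r \neq r_0$ has a
descending packet.
\end{lemma}
\begin{proof}
If $r_0$ is accessible, then the first step of a shortest path from $r$ to $r_0$
flips a descending packet. Conversely, flipping a descending packet lowers
$|L_2(r, r_0)|$ by one, so we can argue by induction.
\end{proof}

\begin{lemma}\label{lem:restrict}
The restriction of an accessible order to a parabolic subsystem is accessible.
\end{lemma}
\begin{proof}
Let $r_0$ be accessible, let $\Psi$ be a parabolic subsystem, and let $u$ be a
convex order on $\Psi^+$. We first extend $u$ to $\Phi^+$. Choose a point $v$
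which is orthogonal to the roots in $\Psi$ and to no others. The chambers whose
closures contain $v$ correspond to the chambers of $\Psi$, so $u$ gives a gallery
through them, say from $C_1$ to $C_2$. A minimal gallery from $C$ to $C_1$ crosses
the positive roots $\alpha$ with $(\alpha, v) < 0$, and a minimal gallery from
$C_2$ to $-C$ crosses those with $(\alpha, v) > 0$. Concatenating the three
galleries gives a convex order $r$ which extends $u$.

Take a path from $r$ to $r_0$ which flips no packet twice. A flip of a packet
contained in $\Psi$ restricts to a flip. Any other packet has at most one root in
$\Psi$, so flipping it does not change the restriction. We obtain a path from $u$
to the restriction of $r_0$ which flips no packet twice.
\end{proof}

The next lemma says that an accessible order is invariant under translation of
orthogonal pairs. The two orders in its proof are among the inaccessible words of
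type $A_3$ noted in \cite{rr}.

\begin{lemma}\label{lem:translate}
Let $<$ be an accessible order. Suppose that $\{\alpha, \gamma\}$ and
$\{\alpha', \gamma'\}$ are pairs of orthogonal positive roots with
$\alpha - \gamma = \alpha' - \gamma'$. Then $\alpha < \gamma$ if and only if
$\alpha' < \gamma'$.
\end{lemma}
\begin{proof}
We may assume that $\alpha' \neq \alpha$. Since $(\alpha', \alpha - \gamma) = 2$
and $\alpha' \neq -\gamma$, we have $(\alpha', \alpha) = 1$ and
$(\alpha', \gamma) = -1$. Hence $\beta = \alpha' - \alpha = \gamma' - \gamma$ is a
root. After exchanging the two pairs if necessary, it is positive. We have
$(\beta, \alpha) = (\beta, \gamma) = -1$, so $\alpha$, $\beta$, $\gamma$ are the
simple roots of a parabolic subsystem of type $A_3$. By Lemma~\ref{lem:restrict},
we may assume that this is all of $\Phi$.

Suppose that the statement fails. By symmetry, we may take $\alpha < \gamma$ and
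$\gamma' < \alpha'$. Put $\theta = \alpha + \beta + \gamma$ and consider the
convex orders
\[
(\alpha,\ \gamma,\ \theta,\ \gamma',\ \alpha',\ \beta)
\quad \text{and} \quad
(\beta,\ \gamma',\ \alpha',\ \theta,\ \alpha,\ \gamma).
\]
In each of them the only consecutive packets are $(\alpha, \gamma)$ and
$(\gamma', \alpha')$, and neither packet is descending. By Lemma~\ref{lem:trap},
both orders are equal to $<$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $<$ be an accessible order. Suppose that a parabolic subsystem of type $D_4$
has central simple root $\mu$ and outer simple roots $\alpha < \beta < \gamma$.
Then
\[ \mu + \alpha + \beta < \mu. \]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:restrict}, we may assume that $\Phi$ is of type $D_4$. We write
$\mu_{\alpha} = \mu + \alpha$, $\mu_{\alpha\beta} = \mu + \alpha + \beta$, and so
on, and we let $\theta = 2\mu + \alpha + \beta + \gamma$ be the highest root.
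Suppose that $\mu < \mu_{\alpha\beta}$. Lemma~\ref{lem:translate} then gives
$\mu_{\gamma} < \mu_{\alpha\beta\gamma}$. Since $\alpha < \beta$, it also gives
$\mu_{\alpha} < \mu_{\beta}$.

The word
$s_\beta s_\gamma s_\mu\, s_\beta s_\alpha s_\mu\, s_\beta s_\gamma s_\mu\, s_\alpha s_\beta s_\mu$
corresponds to the convex order
\[
\underline{\beta,\ \gamma},\quad \mu_{\beta\gamma},\quad
\underline{\mu_{\gamma},\ \mu_{\alpha\beta\gamma}},\quad \mu_{\alpha\gamma},\quad
\underline{\alpha,\ \theta},\quad \mu_{\alpha\beta},\quad
\underline{\mu_{\alpha},\ \mu_{\beta}},\quad \mu.
\]
Its consecutive packets are the four underlined pairs, since no root in the list
is the sum of its two neighbours. The same is true after flipping
$\{\alpha, \theta\}$. Of these two orders, take the one which agrees with $<$ on
$\{\alpha, \theta\}$. It has no descending packet, but it differs from $<$ because
$\beta$ precedes $\alpha$. This contradicts Lemma~\ref{lem:trap}.
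\end{proof}

\subsection{Type $D_4$}

These conditions can still be met in rank four.

\begin{proposition}\label{prop:d4}
The convex order $r_0$ of Example~\ref{ex:d4} is accessible. Hence
$\diam G(D_4) = |L_2| = 34$.
\end{proposition}
\begin{proof}
Call the six roots $4a$ \emph{upper} and the other six positive roots
\emph{lower}. In $r_0$ the upper roots precede the lower roots, and $kj$ precedes
$k\ol{j}$ for all $j < k$. Let $r$ be a convex order with no descending packet. By
Lemma~\ref{lem:trap}, we must show that $r = r_0$.

Suppose first that the upper roots form an initial segment of $r$. Their order is
then forced, apart from the consecutive pair $\{41, 4\ol{1}\}$, which must agree
with $r_0$. The lower roots form a subsystem of type $A_3$ with simple roots $21$,
$32$, $2\ol{1}$. On this subsystem $r_0$ is the accessible word
$s_1 s_2 s_1 s_3 s_2 s_1$. Hence $r = r_0$ by Lemma~\ref{lem:trap}.

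Otherwise, let $\beta$ be the last lower root which precedes some upper root in
$r$. We derive a contradiction. The upper roots after $\beta$ follow it in one
block. Let $4a$ be the first of them. It is not orthogonal to $\beta$, or else the
pair would be descending. So $(\beta, 4a) = 1$ by convexity. Thus $\beta = a'a$
for some signed index $a'$, and $r$ orders the corresponding packet as
$(\beta, 4a, 4a')$. This is opposite to $r_0$, so some upper root $4a''$ lies
between $4a$ and $4a'$.

Throughout the block, $(x_1, x_2, x_3)$ stays in one chamber of $D_3$, which has
$x_a = x_{a'}$ as a wall. Meanwhile $x_4$ passes below the remaining signed
coordinates in decreasing order, except that the two signed coordinates of
smallest absolute value may be passed in either order. Therefore $a''$ is one of
these two, and it equals $\ol{a}$ or $\overline{a'}$. If $a'' = \ol{a}$, then the
chamber reached just after $\beta$ has last entry $4$ and omits the index
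underlying $a$. But $x_a = x_{a'}$ is not a wall of such a chamber. Hence
$a'' = \overline{a'}$. Crossing $\beta$ then leads from $[y, 4, a']$ to
$[y, 4, a]$ for some signed index $y$, and $r$ continues with $4a$,
$4\overline{a'}$, $4a'$.

The last two of these roots form a consecutive packet, which must agree with
$r_0$. So $a' = \ol{b}$ for an unbarred index $b$. Since $\beta$ is positive, we
have $a = \ol{k}$ with $k > b$, and $\beta = kb$. We now follow the gallery
backwards.

Only two walls of $[y, 4, \ol{b}]$ have been crossed, namely those of $k\ol{b}$
and $4y$. The pair $(k\ol{b}, kb)$ would be descending, so $\beta$ is immediately
preceded by $4y$, and the previous chamber is $[4, y, \ol{b}]$. The pair
$(k\ol{b}, 4y)$ would also be descending. Hence the chamber before that is
$[4, \ol{b}, y]$, and $-e_b - e_y$ is a positive root. This gives $y = \ol{j}$
with $j > b$. Thus $b = 1$ and $\{j, k\} = \{2, 3\}$. The order $r$ begins with a
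minimal gallery from $C$ to $[4, \ol{1}, \ol{j}]$, followed by $j1$. There is one
possibility for $j = 2$ and there are three for $j = 3$:
\begin{gather*}
(2\ol{1},\ \underline{3\ol{1},\ 3\ol{2},\ 21}), \qquad
(2\ol{1},\ 3\ol{1},\ \underline{3\ol{2},\ 32},\ 31), \\
(\underline{2\ol{1},\ 3\ol{1},\ 32},\ 3\ol{2},\ 31), \qquad
(32,\ 3\ol{1},\ \underline{2\ol{1},\ 3\ol{2},\ 31}).
\end{gather*}
In each case the underlined packet is descending, which is a contradiction.

The value of the diameter follows from Section~\ref{sect:back:acc}, since $D_4$
has $16$ triples and $18$ orthogonal pairs.
\end{proof}

\subsection{Type $D_5$}

In this section we suppose that $<$ is an accessible order of type $D_5$, and we
work towards a contradiction. By Lemma~\ref{lem:translate}, the relative order of
$kj$ and $k\ol{j}$ depends only on $j$. After reversing the order if necessary,
and then applying the diagram automorphism $e_1 \mapsto -e_1$ if necessary, we may
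assume that
\begin{equation}\label{eq:signs}
k2 < k\ol{2} \ \text{ for all } k > 2, \qquad k1 < k\ol{1} \ \text{ for all } k > 1.
\end{equation}

\begin{lemma}\label{lem:first}
For $3 \leqslant k < l \leqslant 5$, we have $l1 < k2$.
\end{lemma}
\begin{proof}
The roots supported on $\{1, 2, k, l\}$ form a parabolic subsystem of type $D_4$,
with central simple root $k2$ and outer simple roots $21$, $2\ol{1}$, $lk$. We
have $k2 + 21 + 2\ol{1} = k\ol{2} > k2$. By Lemma~\ref{lem:centre}, the first two
outer simple roots are therefore not $21$ and $2\ol{1}$. Since $21 < 2\ol{1}$,
they are $21$ and $lk$, in some order. Lemma~\ref{lem:centre} now gives
$l1 = k2 + 21 + lk < k2$.
\end{proof}

The following step is the key one. Instead of a single order without descending
packets, we use a set of orders which a shortest path to $<$ cannot leave.

\begin{lemma}\label{lem:lock}
We have $43 < 21$ and $54 < 21$.
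\end{lemma}
\begin{proof}
Let $(k, l, c)$ be $(3, 4, 5)$ or $(4, 5, 3)$, and suppose that $21 < lk$. Call a
convex order $\prec$ \emph{locked} if it satisfies the following six conditions.
\[
\begin{array}{lll}
\text{(a)}\ \ k\ol{2} \prec l\ol{1}, \qquad &
\text{(b)}\ \ l1 \prec k2, \qquad &
\text{(c)}\ \ c2 \prec c\ol{2}, \\[2pt]
\text{(d)}\ \ l\ol{1} \prec l1, &
\text{(e)}\ \ 2\ol{1} \prec 21, &
\text{(f)}\ \ k2 \prec c2.
\end{array}
\]
The order $<$ satisfies (a) by Lemma~\ref{lem:translate}, because
$k\ol{2} - l\ol{1} = 21 - lk$. It satisfies (b) by Lemma~\ref{lem:first} and (c)
by \eqref{eq:signs}. It does not satisfy (e), and so it is not locked.

Locked orders exist. Indeed, consider the gallery
\begin{align*}
[c, l, k, 2]
&\xrightarrow{\ 2\ol{1},\ k\ol{1},\ k\ol{2},\ l\ol{1},\ l\ol{2}\ } [c, \ol{1}, \ol{2}, l]
\xrightarrow{\ l\ol{k},\ lk,\ l2,\ l1,\ k2,\ k1\ } [c, \ol{l}, \ol{k}, \ol{1}] \\
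&\xrightarrow{\ c\ol{l},\ c\ol{k},\ c\ol{1},\ c2,\ c\ol{2},\ c1,\ 21\ } [\ol{l}, \ol{k}, \ol{c}, \ol{2}].
\end{align*}
If $c = 5$, append the roots $53, 54$. If $c = 3$, prepend the roots $43, 53$. In
both cases the result is a locked convex order.

Since $<$ is accessible, there is a path from this order to $<$ which never flips
the packets in (a), (b) and (c). It therefore suffices to show that no flip of a
locked order $\prec$ reverses (d), (e) or (f).

The conditions give
$k\ol{2} \prec l\ol{1} \prec l1 \prec k2 \prec c2 \prec c\ol{2}$. We apply
\ref{c:sum} to the identities
\[ k\ol{2} = k2 + 21 + 2\ol{1}, \qquad c\ol{2} = c2 + 21 + 2\ol{1}. \]
Using (e), we find that the chain extends to
\begin{equation}\label{eq:chain}
2\ol{1} \prec k\ol{2} \prec l\ol{1} \prec l1 \prec k2 \prec c2 \prec c\ol{2} \prec 21.
\end{equation}
In particular, the packet in (e) is not consecutive. Next, we have
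$l\ol{1} = l2 + 2\ol{1}$ and $l1 = l2 + 21$. Together with \eqref{eq:chain}, this
gives $l\ol{1} \prec l2 \prec l1$. So the packet in (d) is not consecutive either.

Finally, the packet containing $k2$ and $c2$ contains neither $k\ol{2}$ nor
$c\ol{2}$. If it could be flipped, then in the new order these four roots would
appear as $k\ol{2}, c2, k2, c\ol{2}$. This contradicts \ref{c:seg}, since
$k\ol{2} + c2 = k2 + c\ol{2}$.
\end{proof}

We now know enough about $<$ to write down a different order with no descending
packet.

\begin{proposition}\label{prop:d5}
There is no accessible order of type $D_5$.
\end{proposition}
\begin{proof}
Let $<$ be as above, and let $(k, l)$ be $(3, 4)$ or $(4, 5)$. We have $l1 < k2$
by Lemma~\ref{lem:first} and $lk < 21$ by Lemma~\ref{lem:lock}. Applying
\ref{c:sum} to $l1 = lk + k2 + 21$, we obtain $lk < l1 < k2$. Hence $43 < 32$ and
$54 < 42$. By convexity,
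\begin{equation}\label{eq:triple}
43 < 42 < 32,
\end{equation}
and so $54 < 32 < 3\ol{2}$. These last three roots are the outer simple roots of
the subsystem supported on $\{2, 3, 4, 5\}$, whose central simple root is $43$.
Lemma~\ref{lem:centre} gives $52 < 43$.

We also have $4\ol{1} - 3\ol{2} = 43 - 21$ and $5\ol{2} - 4\ol{3} = 54 - 32$.
Using Lemma~\ref{lem:translate} and \eqref{eq:signs}, we conclude that
\begin{equation}\label{eq:pairs}
4\ol{1} < 3\ol{2}, \qquad 5\ol{2} < 4\ol{3}, \qquad 51 < 5\ol{1}, \qquad 52 < 43.
\end{equation}

Now consider the convex order given by the gallery
\begin{align*}
[5,4,3,2]
&\xrightarrow{\ 2\ol{1},\ 3\ol{1},\ \underline{4\ol{1},\ 3\ol{2}},\ 4\ol{2},\ 21\ } [5, \ol{2}, \ol{1}, 4]
\xrightarrow{\ \underline{5\ol{2},\ 4\ol{3}},\ 31,\ \underline{5\ol{3},\ 41},\ 5\ol{4}\ } [\ol{2}, \ol{3}, \ol{4}, 5] \\
&\xrightarrow{\ \underline{51,\ 5\ol{1}},\ 54,\ 53,\ \underline{52,\ 43},\ 42,\ 32\ } [\ol{5}, \ol{4}, \ol{3}, \ol{2}].
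\end{align*}
The pairs of adjacent orthogonal roots are the five underlined ones, and $42$ is
the only root which is the sum of its two neighbours. So the consecutive packets
are these five pairs and the triple $(43, 42, 32)$. The same is true after
flipping $\{5\ol{3}, 41\}$.

Of these two orders, take the one which agrees with $<$ on $\{5\ol{3}, 41\}$. By
\eqref{eq:triple} and \eqref{eq:pairs}, it has no descending packet. It differs
from $<$ because $2\ol{1}$ precedes $21$. This contradicts Lemma~\ref{lem:trap}.
\end{proof}

\subsection{The classification}

\begin{corollary}\label{cor:main}
A simply-laced root system has an accessible order if and only if each of its
irreducible components is of type $A_n$ or $D_4$.
\end{corollary}
\begin{proof}
The root systems $D_n$ for $n \geqslant 5$, $E_6$, $E_7$ and $E_8$ all have a
parabolic subsystem of type $D_5$. So the condition is necessary, by
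Lemma~\ref{lem:restrict} and Proposition~\ref{prop:d5}.

Conversely, suppose that the condition holds. Each component then has an
accessible order, by \cite{rr} and Proposition~\ref{prop:d4}. Let $r_0$ be the
concatenation of these orders, and let $r$ be a convex order with no descending
packet. Roots from different components are orthogonal, so in $r$ no root
immediately precedes a root from an earlier component. Thus $r$ lists the
components in the same sequence as $r_0$. Applying Lemma~\ref{lem:trap} to each
component gives $r = r_0$, and so $r_0$ is accessible.
\end{proof}

Given a convex order $r_0$, direct each edge of $G(\Phi)$ towards the endpoint
which agrees with $r_0$ on the packet being flipped. This orientation is acyclic,
and $r_0$ is a sink.

\begin{corollary}\label{cor:sink}
In types $D_n$ with $n \geqslant 5$, $E_6$, $E_7$ and $E_8$, this orientation has
at least two sinks for every choice of $r_0$.
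\end{corollary}
\begin{proof}
The sinks are the orders with no descending packet, so this follows from
Lemma~\ref{lem:trap} and Corollary~\ref{cor:main}.
\end{proof}

\begin{remark}
For each $r_0$, our argument shows that some $r$ has
$d(r, r_0) > |L_2(r, r_0)|$. It gives no control over the number of packets on
which $r$ and $r_0$ agree, and so it does not show that $d(r, r_0) > |L_2|$.
Whether $\diam G(\Phi) = |L_2|$ in the types of Corollary~\ref{cor:sink} remains
open.
\end{remark}

\end{document}
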